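# Spectral heat content and the remainder in Weyl's law for Lévy processes on arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the heat loss of an arbitrary open set of finite measure, for Brownian motion and for a class of symmetric, possibly anisotropic, jump Lévy processes. It is the sum of a capacitary term and a truncated nonlocal perimeter. We then prove that the capacitary term gives the exact exponent of the remainder in Weyl's law for the killed process. This identifies, for all such sets, the dimension sought in the Weyl–Berry problem. For an $\alpha$-stable process and $0<\beta<\min(1,1/\alpha)$, the heat loss is $O(t^\beta)$ if and only if the relative Weyl remainder is $O(\lambda^{-\beta})$. In that range, a two-term Weyl law is equivalent to a two-term expansion of the heat trace.

## 1. Introduction

The spectral heat content $Q_D(t)$ of an open set $D\subset\mathbb R^d$ is the integral over $D$ of the probability that a Lévy process stays in $D$ up to time $t$. The heat loss $|D|-Q_D(t)$ is well understood for small $t$ when the boundary is regular (see [GPS, PS, Sa] and the references there). For $C^{1,1}$ sets, Lee and Park [LP] found a dichotomy: the loss is linear in $t$ for processes of bounded variation, and is otherwise a larger boundary term. Park and Xiao [PX] treated stable processes on certain self-similar sets, where a fractal exponent appears.

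Behind these results lies the question of which feature of the boundary is detected by the heat flow and by the spectrum. For the Dirichlet Laplacian, Berry [Be] conjectured that the remainder in Weyl's law has order $\lambda^{\delta/2}$, where $\delta$ is the Hausdorff dimension of $\partial D$. Brossard and Carmona [BC] disproved this and proposed the Minkowski dimension, for which Lapidus [La] proved the upper bound. The Minkowski dimension is the right one when $d=1$ [LaP1], but not in general [LaP2, MV]. For jump processes, refinements of Weyl's law have been studied mainly on smooth or Lipschitz sets [BKS, FG, Iv].

This paper answers the question with no assumption on the boundary. The relevant quantity is the relative capacity of $D^c$ in a ball of radius $r$, integrated over all centres in $D$. The following special case illustrates the main theorems.

**Example 1.1.** Let $X$ have characteristic exponent $|\xi|^\alpha$, with $0<\alpha\le2$ and $\alpha<d$, and let $\operatorname{cap}_\alpha$ be the Riesz capacity. Let $D$ be any open set of finite measure, and let $N(\lambda)$ count the eigenvalues of the killed process. For $0<\beta<\min(1,1/\alpha)$, the following are equivalent:

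1. $|D|-Q_D(t)=O(t^\beta)$ as $t\to0$;
2. $N(\lambda)=(2\pi)^{-d}|B(0,1)|\,|D|\,\lambda^{d/\alpha}\big(1+O(\lambda^{-\beta})\big)$ as $\lambda\to\infty$;
3. $r^{\alpha-d}\int_D\operatorname{cap}_\alpha\big(\overline B(x,r)\setminus D\big)\,dx=O(r^{\alpha\beta})$ as $r\to0$.

We make three contributions. First, Theorem 2.1 gives two-sided estimates of the heat loss and the heat trace, and a necessary and sufficient condition for the linear regime of [LP]. For Brownian motion, such estimates were proved in [BC, vdB] under a capacity density condition. Second, Theorem 2.2, the main result, determines the exponent of the Weyl remainder. We know of no earlier determination valid for all open sets when $d\ge2$, even for the Laplacian. Third, Theorem 2.3 reduces the existence of a fractal second term in $N(\lambda)$ to the same question for the heat trace. Such second terms are known for disjoint unions of scaled copies of one set [LV] and for the classes in [MV].

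The main step is a lower bound for the number of eigenvalues in an interval. We multiply plane waves by a cutoff and estimate how much of their mass falls outside the corresponding spectral subspace of the killed process. Mass is lost at the edge of the cutoff and at the pieces of $D^c$ inside its support. The first loss is almost linear in the area of the edge (Lemma 3.4). The second is, up to logarithms, linear in the capacity of those pieces, however they are arranged (Lemma 3.3). A stopping-time argument applied to the survival probability then produces cutoffs for which the losses can be summed over all scales (Lemma 3.6).

Several ingredients are borrowed. Rapid decay of singular values was used to bound spectral shifts in [HKNSV]. The operator equations in Lemmas 3.3 and 3.4 follow Davis and Kahan [DK]. Lemma 3.3 uses the Birman–Schwinger method, and the quantity it estimates is of the kind studied in Anderson's orthogonality problem [GKM]. The use of plane waves in trace inequalities goes back to Berezin (see [Lap]).

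Section 2 contains the definitions and statements, Section 3 the proofs, and Section 4 examples. Two singular value estimates are proved in Section 5.

Constants $c,C$ may depend on the process and on the exponents $q,\gamma$, but not on $D$ or on the scale. The same applies to $\asymp$, except in statements about particular sets. We write $\|\cdot\|$ for the $L^2$ norm or the operator norm, $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm, and $\|\cdot\|_{\mathfrak S_q}$ for the Schatten quasi-norms.

## 2. Preliminaries

Let $X$ be a symmetric Lévy process in $\mathbb R^d$, $d\ge1$, with $\mathbb E e^{i\xi\cdot X_t}=e^{-t\Psi(\xi)}$. Put
$$w(\lambda)=(2\pi)^{-d}\,|\{\Psi\le\lambda\}|.$$
We allow $X$ to be Brownian motion with $\Psi(\xi)=|\xi|^2$. In that case we set $J=0$, $\psi(r)=r^2$ and $\alpha_1=2$, and no further condition is needed. Otherwise $X$ is a pure jump process whose Lévy density $J$ satisfies (A) and, where stated, (B).

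**(A) Weak scaling.** There are an increasing bijection $\psi$ of $(0,\infty)$ and $0<\alpha_1\le\alpha_2<2$ such that
$$J(x)\asymp\frac1{|x|^d\psi(|x|)},\qquad c\Big(\frac Rr\Big)^{\alpha_1}\le\frac{\psi(R)}{\psi(r)}\le C\Big(\frac Rr\Big)^{\alpha_2}\quad(0<r\le R).$$

**(B) Regularity.** The density $J$ is smooth away from $0$, with $|\partial^kJ(x)|\le C_k|x|^{-|k|}J(x)$ for every multi-index $k$. Moreover,
$$w(\lambda')-w(\lambda)\le C(\lambda'/\lambda-1)\,w(\lambda)\qquad(0<\lambda\le\lambda'\le2\lambda).$$

The last inequality holds if $|x|^{d+a}J(x)$ is nonincreasing along rays for some $a>0$. Indeed, then $\Psi(s\xi)\ge s^a\Psi(\xi)$ for $s\ge1$, so $w(s^a\lambda)\le s^dw(\lambda)$. In particular, (A) and (B) cover symmetric stable processes with smooth positive angular density, and finite independent sums of them.

Condition (A) gives the first two of the following estimates. The third, for the transition density of a jump process, is [CK, Theorem 1.2]:
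$$\Psi(\xi)\asymp\frac1{\psi(1/|\xi|)},\qquad w\Big(\frac1{\psi(r)}\Big)\asymp r^{-d},\qquad p_{\psi(r)}(x)\asymp r^{-d}\wedge\psi(r)J(x).\tag{2.1}$$

The Dirichlet form is $\mathcal E(u)=\frac12\iint|u(x)-u(y)|^2J(x-y)\,dx\,dy$, or $\int|\nabla u|^2$ for Brownian motion. We write $\mathcal E_Q$ when all variables are restricted to $Q$. The domain $\mathcal F$ has the norm $\|u\|_{\mathcal F}^2=\mathcal E(u)+\|u\|^2$.

For open $\Omega$, let $\mathcal F_\Omega$ be the closure of $C_c^\infty(\Omega)$ in $\mathcal F$. It consists of the functions vanishing quasi-everywhere on $\Omega^c$, and its operator $A_\Omega\ge0$ corresponds to the process killed at the exit time $\tau_\Omega$ [FOT, §4.4]. Put $A=A_{\mathbb R^d}$. Functions of $A_\Omega$ are extended by zero to $L^2(\mathbb R^d)$. The killed density satisfies Hunt's formula
$$p_t(0)-p_t^\Omega(x,x)=\mathbb E_x\big[p_{t-\tau_\Omega}(X_{\tau_\Omega}-x);\ \tau_\Omega<t\big].\tag{2.2}$$

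Throughout, $D$ is a nonempty open set of finite measure. Then $Z(t)=\operatorname{tr}e^{-tA_D}=\int_Dp_t^D(x,x)\,dx\le|D|p_t(0)$, so the spectrum is discrete. Let $N(\lambda)$ be the number of eigenvalues not exceeding $\lambda$. With $Q_D(t)=\int_D\mathbb P_x(\tau_D>t)\,dx$, define
$$H(t)=|D|-Q_D(t),\qquad\Theta(t)=|D|-\frac{Z(t)}{p_t(0)},\qquad\mathcal R(\lambda)=|D|\,w(\lambda)-N(\lambda).$$
Integration by parts gives
$$p_t(0)\,\Theta(t)=\int_0^\infty\mathcal R(\lambda/t)\,e^{-\lambda}\,d\lambda.\tag{2.3}$$

For compact $F$, let
$$\operatorname{Cap}_t(F)=\inf\{\|e\|^2+t\,\mathcal E(e):\ e\in\mathcal F,\ e\ge1\text{ near }F\},\qquad\operatorname{Cap}=\operatorname{Cap}_1.$$
This set function is monotone, subadditive and at least $|F|$. Let $\sigma_F$ be the hitting time of $F$ and put $e_F(x)=\mathbb E_xe^{-\sigma_F}$. Then $e_F=1$ quasi-everywhere on $F$, and there is a measure $\mu_F$ on $F$ such that [FOT, §§2.2, 4.2]
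$$e_F=\int_0^\infty e^{-s}\,p_s*\mu_F\,ds,\qquad\operatorname{Cap}(F)=\|e_F\|_{\mathcal F}^2=\mu_F(F)=\int e_F.\tag{2.4}$$

Our two geometric quantities are
$$\mathcal C(r)=r^{-d}\int_D\operatorname{Cap}_{\psi(r)}\big(\overline B(x,r)\setminus D\big)\,dx,\qquad\operatorname{Per}_r(D)=\int_D\int_{D^c}J(x-y)\mathbf 1_{\{|x-y|>r\}}\,dy\,dx.$$
Note that $\mathcal C(r)\le C|D|$, and that $\operatorname{Per}_X(D):=\operatorname{Per}_0(D)$ is the perimeter used in [LP]. In Example 1.1, $\mathcal C(r)$ is comparable to the expression in (3), because Bessel and Riesz capacities are comparable on subsets of the unit ball. Set
$$\gamma_D=\sup\{\gamma\ge0:\ \mathcal C(r)=O(r^\gamma)\text{ as }r\to0\}.$$

**Theorem 2.1.**

(1) *For all $r>0$,*
$$\Theta(\psi(r))\asymp\mathcal C(r),\qquad H(\psi(r))\asymp\mathcal C(r)+\psi(r)\operatorname{Per}_r(D).$$

(2) *Let $X$ be a jump process. If $\operatorname{Per}_X(D)<\infty$ and $\mathcal C(r)=O(\psi(r))$, then $H(t)/t\to\operatorname{Per}_X(D)$ as $t\to0$. Otherwise $H(t)/t\to\infty$.*

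**Theorem 2.2.** *Assume (B).*

(1) *For every $q\in(0,1]$ and all $r>0$,*
$$\big|\mathcal R(1/\psi(r))\big|\le C\,r^{-d}\,\mathcal C(r)^{1-q}\,|D|^q.\tag{2.5}$$
*Moreover,*
$$\limsup_{r\to0}\frac{\log|\mathcal R(1/\psi(r))|}{\log(1/r)}=d-\gamma_D.\tag{2.6}$$

(2) *If $0<\gamma<\min(1,\alpha_1)$, then*
$$\sup_{r>0}r^{d-\gamma}\big|\mathcal R(1/\psi(r))\big|\ \asymp\ \sup_{r>0}r^{-\gamma}H(\psi(r))\ \asymp\ \sup_{r>0}r^{-\gamma}\mathcal C(r).$$

**Theorem 2.3.** *Assume (B), and let $\Psi$ be homogeneous of degree $\alpha\in(0,2]$. Let $d-\min(1,\alpha)<\delta<d$ and $c_0\in\mathbb R$. Then*
$$N(\lambda)=|D|\,w(\lambda)-c_0\lambda^{\delta/\alpha}+o(\lambda^{\delta/\alpha})\qquad(\lambda\to\infty)$$
*if and only if*
$$Z(t)=|D|\,p_t(0)-c_0\,\Gamma(1+\delta/\alpha)\,t^{-\delta/\alpha}+o(t^{-\delta/\alpha})\qquad(t\to0).$$

**Remark 2.4.**

1. For a jump process and a bounded $C^{1,1}$ set, $\mathcal C(r)\asymp r$ and $\operatorname{Per}_r(D)\asymp\int_r^1ds/\psi(s)$ for small $r$. Theorem 2.1(2) then reduces to the bounded variation criterion of [LP]. On such sets, [LP] also gives exact asymptotics in the superlinear case, under weaker assumptions on $X$.

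2. For an $\alpha$-stable process, Theorem 2.1 and (3.3) below show that the supremum of all $\beta$ with $H(t)=O(t^\beta)$ is $\min(\gamma_D/\alpha,1)$. If $\gamma_D<\alpha$, the heat loss and the eigenvalues therefore detect the same dimension $d-\gamma_D$. If $\gamma_D>\alpha$, the heat loss is linear, while the eigenvalues still detect that dimension. In particular, Theorem 2.2(2) fails for a ball when $\alpha<\gamma<1$.

3. We do not decide whether $q=0$ is allowed in (2.5). Our lower bounds for $\mathcal R$ concern averages and suprema, and we claim no pointwise lower bound.

## 3. Proofs of Main Results

The process $r^{-1}X_{\psi(r)t}$, with scale function $\psi(r\,\cdot)/\psi(r)$, satisfies our assumptions and (2.1) with the same constants as $X$. For this process and the set $r^{-1}D$, the functions $H(t)$, $\Theta(t)$, $\mathcal C(s)$, $\mathcal R(\lambda)$ become
$$r^{-d}H(\psi(r)t),\qquad r^{-d}\Theta(\psi(r)t),\qquad r^{-d}\mathcal C(rs),\qquad\mathcal R(\lambda/\psi(r)).$$
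We may therefore work at scale $1$, with $\psi(1)=1$.

A *lattice set* is a finite union $S$ of closed unit cubes with integer vertices. Let $f(S)$ be the number of unit faces in $\partial S$, and put
$$\mathfrak m(S)=f(S)+\operatorname{Cap}(S\setminus D).$$
Let $\chi_S$ be the indicator of $\{x:\operatorname{dist}(x,S^c)\ge1/4\}$ convolved with a fixed mollifier supported in $B(0,1/8)$. It takes values in $[0,1]$, is supported in the interior of $S$, and satisfies $|\nabla\chi_S|\le C$. Both $\operatorname{supp}\nabla\chi_S$ and $S\cap\{\chi_S<1\}$ are covered by $Cf(S)$ unit cubes.

**Lemma 3.1.** *For each $\rho\ge1$, we have $\mathcal C(\rho)\le C_\rho\min\{H(1),\Theta(1)\}$.*

**Proof.** Let $x\in D$ and $F=\overline B(x,\rho)\setminus D$. The Markov property gives
$$e_F(x)\le\mathbb P_x(\sigma_F\le\tfrac12)+e^{-1/2}\,\mathbb E_xe_F(X_{1/2}).$$
We have $p_s(z)\ge c_\rho$ for $s\in[\frac14,1]$ and $|z|\le\rho$. Hence, by (2.4),
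$$\mathbb P_x(\sigma_F\le\tfrac12)\ge\int_0^{1/2}e^{-s}\,p_s*\mu_F(x)\,ds\ge c_\rho\operatorname{Cap}(F).$$
The left side is at most $\mathbb P_x(\tau_D\le1)$. Also, (2.2) for $\mathbb R^d\setminus F\supset D$ gives
$$p_1(0)-p_1^D(x,x)\ge c_\rho\,\mathbb P_x(\sigma_F\le\tfrac12).$$
Integrate over $x\in D$ and use $\operatorname{Cap}_{\psi(\rho)}\le\psi(\rho)\operatorname{Cap}$. ∎

**Lemma 3.2.** *Let $r_0=2\sqrt d$, and let $S$ be the union of the unit lattice cubes $Q$ with $|D\cap Q|\ge1/2$. Then $|S|\le2|D|$ and $|D\setminus S|+\mathfrak m(S)\le C\,\mathcal C(r_0)$.*

**Proof.** The first bound is clear. Put $c_Q=\int_{D\cap Q}\operatorname{Cap}(\overline B(x,r_0)\setminus D)\,dx$, so that $\sum_Qc_Q\le C\,\mathcal C(r_0)$. If $Q\subset S$, then $\operatorname{Cap}(Q\setminus D)\le2c_Q$. If $Q\not\subset S$, then $|D\cap Q|\le2c_Q$, since capacity dominates volume. For the same reason, $c_Q\ge1/4$ if $Q\subset S$ has a face in $\partial S$. Sum over $Q$. ∎

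**Proof of Theorem 2.1.** Take $S$ from Lemma 3.2, and put $F=S\setminus D$ and $\chi=\chi_S(1-e_F)$. Then $\chi\in\mathcal F_D$ and $0\le\chi\le1$. Define
$$\mathcal E^*(\chi)=\tfrac12\iint(\chi(x)-\chi(y))^2\,p_1(x-y)J(x-y)\,dx\,dy,$$
or $\mathcal E^*(\chi)=p_1(0)\int|\nabla\chi|^2$ for Brownian motion.

We have $\|\chi_S(\cdot+z)-\chi_S\|^2\le Cf(S)(|z|\wedge|z|^2)$, and $\int(|z|\wedge|z|^2)\,p_1J\le C$ by (2.1). Thus $\mathcal E^*(\chi_S)\le Cf(S)$. Also $\mathcal E^*(e_F)\le C\operatorname{Cap}(F)$. Since both factors of $\chi$ are bounded by $1$, (2.4) and Lemma 3.2 give
$$\int_D(1-\chi)+\mathcal E^*(\chi)\le C\,\mathcal C(r_0).\tag{3.1}$$

Let $\chi_\xi(x)=\chi(x)e^{i\xi\cdot x}$. Expanding the square, we find
$$\mathcal E(\chi_\xi)-\Psi(\xi)\|\chi\|^2=\tfrac12\iint(\chi(x)-\chi(y))^2\cos(\xi\cdot(x-y))\,J(x-y)\,dx\,dy,$$
with $\int|\nabla\chi|^2$ on the right for Brownian motion. By Plancherel's theorem and the inequality $e^{-\lambda}\ge e^{-\Psi(\xi)}(1+\Psi(\xi)-\lambda)$,
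$$Z(1)\ge\operatorname{tr}(\chi e^{-A_D}\chi)=(2\pi)^{-d}\int\langle e^{-A_D}\chi_\xi,\chi_\xi\rangle\,d\xi\ge p_1(0)\|\chi\|^2-\mathcal E^*(\chi).$$
Hence $\Theta(1)\le C\,\mathcal C(r_0)$. Applying this bound and Lemma 3.1 (with $\rho=r_0^2$) at scale $1/r_0$, we obtain
$$\mathcal C(r_0)\le C\,\Theta(\psi(1/r_0))\le C\,\mathcal C(1).\tag{3.2}$$
Together with Lemma 3.1, this proves $\Theta(1)\asymp\mathcal C(1)$.

Next, since $1-e^{-\lambda}\le1\wedge\lambda$,
$$H(1)=\langle(1-e^{-A_D})\mathbf 1_D,\mathbf 1_D\rangle\le2\|\mathbf 1_D-\chi\|^2+2\,\mathcal E(\chi).$$
Splitting the integral for $\mathcal E(\chi)$ at $|x-y|=1$ gives
$$\mathcal E(\chi)\le C\big(\mathcal E^*(\chi)+\|\mathbf 1_D-\chi\|^2+\operatorname{Per}_1(D)\big).$$
The upper bound for $H(1)$ now follows from (3.1) and (3.2). The lower bound follows from Lemma 3.1 and
$$H(1)\ge\int_D\int_{D^c}p_1(x-y)\,dy\,dx\ge c\operatorname{Per}_1(D).$$

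Finally, by the spectral theorem, $H(t)/t$ tends to $\mathcal E(\mathbf 1_D)=\operatorname{Per}_X(D)$ if $\mathbf 1_D\in\mathcal F_D$, and to $\infty$ otherwise. By (1), the limit is finite exactly under the conditions in (2). ∎

Since capacity dominates volume, a decomposition into dyadic annuli also gives
$$\psi(r)\operatorname{Per}_r(D)\le C\sum_{n\ge1}2^{-n\alpha_1}\,\mathcal C(2^nr).\tag{3.3}$$

From now on we assume (B). At scale $1$, the function $w$ is then bounded and Lipschitz on $[\frac14,2]$, with uniform constants. For $I=(a,b]\subset[\frac12,2]$ and $0<\varepsilon\le1$, write
$$w(I)=w(b)-w(a),\qquad I^\varepsilon=(a+\varepsilon,\,b-\varepsilon],\qquad\Pi_\Omega(I)=\mathbf 1_I(A_\Omega).$$
Partition $I^\varepsilon$ into at most $C\log(2/\varepsilon)$ intervals $I_k$ such that
$$|I_k|\le\eta_k:=\tfrac1{36}\operatorname{dist}(I_k,\mathbb R\setminus I).\tag{3.4}$$
Note that $\eta_k\ge\varepsilon/36$.

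The next lemma measures the effect of an arbitrary obstacle on a free spectral subspace.

**Lemma 3.3.** *Let $F$ be compact and $\Omega=\mathbb R^d\setminus F$. Then*
$$\big\|(1-\Pi_\Omega(I))\,\Pi_{\mathbb R^d}(I^\varepsilon)\big\|_{HS}^2\le C\operatorname{Cap}(F)\log^2(2/\varepsilon).$$

**Proof.** *Step 1.* Put $G_0=(1+A)^{-1}$, $G=(1+A_\Omega)^{-1}$ and $T=G_0-G$. Since $\mathcal F_\Omega\subset\mathcal F$, the operator $T$ is nonnegative definite. Moreover, $Tu(x)=\mathbb E_x\int_{\sigma_F}^\infty e^{-s}u(X_s)\,ds$, so $T$ preserves positivity and $T1=e_F$. The Schur test gives $\langle Tu,u\rangle\le\int|u|^2e_F$.

Let $\varphi\ge0$ be bounded with bounded support. Then $\varphi(A)^{1/2}$ is convolution with a function $\kappa$ satisfying $\|\kappa\|^2=\int\varphi\,dw$. By (2.4),
$$\operatorname{tr}\big(T^{1/2}\varphi(A)T^{1/2}\big)=\int\big\langle T\kappa(\cdot-y),\kappa(\cdot-y)\big\rangle\,dy\le\operatorname{Cap}(F)\int\varphi\,dw.\tag{3.5}$$

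*Step 2.* Fix $k$ and $\mu\in I_k$, and put
$$\eta=\eta_k,\qquad z=(1+\mu)^{-1}+i\eta,\qquad R_0=(G_0-z)^{-1},\qquad R=(G-z)^{-1}.$$
Let $E=\Pi_{\mathbb R^d}(I_k)$ and $\Pi'=1-\Pi_\Omega(I)$. On $[\frac12,2]$, the derivative of $(1+\lambda)^{-1}$ has modulus between $1/9$ and $1$. Hence (3.4) gives
$$\|(G_0-z)E\|\le2\eta,\qquad\|\Pi'R\|\le1/(4\eta).$$
Let $V=RTE=R(G_0-z)E-E$, so that $\|V\|\le3$. The operator $Y=\Pi'E$ satisfies
$$Y=(\Pi'R)\,Y\,(G_0-z)E-\Pi'V.$$
Iterating this identity yields $\|Y\|_{HS}\le2\|V\|_{HS}$.

*Step 3.* Let $K=T^{1/2}R_0T^{1/2}$. The real part of $((1+\lambda)^{-1}-z)^{-1}$ is nonpositive for $\lambda\ge\mu$. Therefore
$$\operatorname{Re}K\le K_+:=T^{1/2}\varphi(A)T^{1/2},\qquad\varphi(\lambda)=\frac{C\,\mathbf 1_{\{\lambda<\mu\}}}{\mu-\lambda+\eta}.$$
By (3.5), the number $n$ of eigenvalues of $K_+$ exceeding $1/2$ satisfies
$$n\le2\operatorname{tr}K_+\le C\operatorname{Cap}(F)\log(2/\varepsilon).$$

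For $u\in\operatorname{Ran}E$, put $v=Vu$, $g_0=T^{1/2}u$ and $g=T^{1/2}(u+v)$. From $(G_0-T-z)v=Tu$ we get
$$v=R_0T^{1/2}g,\qquad g=g_0+Kg.$$
Require $g$ to be orthogonal to the $n$ eigenvectors just counted. This defines a closed subspace of $\operatorname{Ran}E$ of codimension at most $n$. On it, $\|g\|^2\le\|g_0\|\|g\|+\frac12\|g\|^2$, so $\|g\|\le2\|g_0\|$. Since $\operatorname{Im}R_0=\eta R_0^*R_0$, we also have there
$$\eta\|v\|^2=\operatorname{Im}\langle Kg,g\rangle=-\operatorname{Im}\langle g_0,g\rangle\le2\|T^{1/2}u\|^2.$$
On the orthogonal complement we use $\|V\|\le3$. By (3.5) and $w(I_k)\le C\eta$,
$$\|V\|_{HS}^2\le9n+\frac2\eta\,\|T^{1/2}E\|_{HS}^2\le C\operatorname{Cap}(F)\log(2/\varepsilon).$$
Summing the resulting bounds for $\|Y\|_{HS}^2$ over $k$ completes the proof. ∎

We next estimate the loss at the edge of a cutoff.

**Lemma 3.4.** *Let $S$ be a lattice set and $\Omega=\mathbb R^d\setminus(S\setminus D)$. For every $q\in(0,1]$,*
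$$\big\|(1-\Pi_D(I))\,\chi_S\,\Pi_\Omega(I^\varepsilon)\big\|_{HS}^2\le C\varepsilon^{-q}f(S).$$

**Proof.** Write $\chi=\chi_S$. Since $S\cap\Omega\subset D\subset\Omega$, multiplication by $\chi$ maps $\mathcal F_\Omega$ into $\mathcal F_D\subset\mathcal F_\Omega$. Define $W:\mathcal F\to\mathcal F^*$ by
$$\langle Wu,v\rangle=\mathcal E(\chi u,v)-\mathcal E(u,\chi v).\tag{3.6}$$
Fix $k$ and $\mu\in I_k$, and put $E=\Pi_\Omega(I_k)$ and $Y=(1-\Pi_D(I))\chi E$. For $u\in\operatorname{Ran}E$ and $v\in\mathcal F_D$,
$$\mathcal E(\chi u,v)-\mu\langle\chi u,v\rangle=\langle\chi(A_\Omega-\mu)u,v\rangle+\langle Wu,v\rangle.$$

Let $U=(A_D-\mu)^{-1}\mathbf 1_{\mathbb R\setminus I}(A_D)$. Its norm is at most $1/(36\eta_k)$ on $L^2$, and at most $C/\eta_k$ from $L^2$ to $\mathcal F$. Let $U^*:\mathcal F^*\to L^2$ be the adjoint of the latter map. Taking $v$ in the range of $U$ gives
$$Y=U\,Y\,(A_\Omega-\mu)E+U^*WE,\qquad\|U\|\,\|(A_\Omega-\mu)E\|\le\tfrac1{36}.$$
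Lemma 5.2 shows that $\|WE\|_{\mathfrak S_q}^q\le Cf(S)$. Iterating the identity and using the subadditivity of $\|\cdot\|_{\mathfrak S_q}^q$, we obtain $\|Y\|_{\mathfrak S_q}^q\le C\varepsilon^{-q}f(S)$.

Since $\|Y\|\le1$, the same bound holds for $\|Y\|_{HS}^2$. Summing over $k$ costs a factor $\log(2/\varepsilon)$, which is absorbed by running the argument with $q/2$. ∎

**Proposition 3.5.** *For every lattice set $S$ and $q\in(0,1]$,*
$$\|\Pi_D(I)\chi_S\|_{HS}^2\ge|S|\,w(I)-C\varepsilon|S|-C\varepsilon^{-q}\,\mathfrak m(S).$$

**Proof.** Put $E=\Pi_{\mathbb R^d}(I^{2\varepsilon})$. Then
$$\|\Pi_D(I)\chi_S\|_{HS}^2\ge\|\Pi_D(I)\chi_SE\|_{HS}^2=\|\chi_SE\|_{HS}^2-\|(1-\Pi_D(I))\chi_SE\|_{HS}^2.$$
The first term on the right equals $\|\chi_S\|^2\,w(I^{2\varepsilon})$, which is at least $|S|w(I)-C\varepsilon|S|-Cf(S)$. In the second term, write
$$E=\Pi_\Omega(I^\varepsilon)E+(1-\Pi_\Omega(I^\varepsilon))E,$$
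with $\Omega$ as in Lemma 3.4. Apply Lemma 3.4 to the first part, and Lemma 3.3, with $I^\varepsilon$ in place of $I$, to the second. ∎

To obtain exact powers we use different values of $\varepsilon$ in different parts of $D$. The survival probability selects these parts. Put $\sigma=\min(1,\alpha_1)$.

**Lemma 3.6.** *For $j\ge1$, let $M=2^j$ and $h=H(\psi(M))$. There is a lattice set $S_j$, empty for all large $j$, such that*
$$|S_j\triangle D|\le Ch,\qquad\mathfrak m(S_j)\le Cj^3M^{-\sigma}h.$$

**Proof.** Let $t=\psi(M)$ and $u_0=e^{-tA_D}\mathbf 1_D$. Since $0\le u_0\le1$, we have $\|\mathbf 1_D-u_0\|^2\le h$. Since $se^{-2s}\le1-e^{-s}$, we have $t\,\mathcal E(u_0)\le h$. By approximation, there is a real $u\in C_c^\infty(D)$ with
$$\|\mathbf 1_D-u\|^2+\psi(M)\,\mathcal E(u)\le3h.\tag{3.7}$$
Let $u_Q$ be the mean of $u$ on $Q$. A box with sides comparable to $\ell$ satisfies
$$\int_Q|u-u_Q|^2\le C\psi(\ell)\,\mathcal E_Q(u).\tag{3.8}$$
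This is the classical Poincaré inequality for Brownian motion, and follows from the lower bound on $J$ otherwise.

Call a dyadic cube $Q$ of side $2^i$, $0\le i\le j$, *bad* if
$$u_Q\le\frac14+\frac i{2j}.$$
Let $S_j$ be the union of the unit cubes contained in no bad cube. It is a lattice set because $u$ has compact support. By (3.7), $\|u\|\le3|D|^{1/2}$, so every cube of side $M$ is bad when $j$ is large.

*Volume.* On a bad cube $u_Q\le3/4$, so $|D\cap Q|\le16\int_Q|\mathbf 1_D-u_Q|^2$. Summing over maximal bad cubes and using (3.7) and (3.8) gives $|D\setminus S_j|\le Ch$.

*Capacity.* Let $Q\subset S_j$ be a unit cube, so that $u_Q>1/4$. Take a standard cutoff $\theta$ that equals $1$ near $Q$ and is supported in $3Q$. The function $\theta(1-u/u_Q)$ equals $1$ near $Q\setminus D$. Hence
$$\operatorname{Cap}(Q\setminus D)\le C\Big(\mathcal E_{5Q}(u)+\int_{5Q}|u-u_Q|^2\Big)\le C\,\mathcal E_{5Q}(u).$$
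Summing over $Q$, we get
$$|S_j\setminus D|\le\operatorname{Cap}(S_j\setminus D)\le C\,\mathcal E(u)\le CM^{-\sigma}h.$$

*Faces.* Every face of $\partial S_j$ lies on the boundary of a maximal bad cube $Q$. If $Q$ has side $\ell<M$, its mean differs from that of its parent by at least $1/(2j)$. By (3.7) and (3.8), there are at most $Cj^2\ell^{-d}(\ell/M)^{\alpha_1}h$ such cubes of side $\ell$. They account for at most
$$Cj^2\ell^{-1}(\ell/M)^{\alpha_1}h\le Cj^2M^{-\sigma}h$$
faces, and there are $j$ values of $\ell$.

If $Q$ has side $M$, it is adjacent to a cube $Q'$ of side $M$ with $u_Q\le3/4<u_{Q'}$. We claim that
$$\int_{Q\cup Q'}|\mathbf 1_D-u|^2+\psi(M)\,\mathcal E_{Q\cup Q'}(u)\ge cM^d.$$
Suppose this fails for a sufficiently small $c$. By (3.8), both means are then within $1/8$ of the mean $\bar u$ on $Q\cup Q'$. Thus $|\bar u-3/4|\le1/8$, and $|\mathbf 1_D-\bar u|\ge1/8$ everywhere. But (3.8) also gives $\int_{Q\cup Q'}|\mathbf 1_D-\bar u|^2\le CcM^d$, a contradiction.

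By (3.7), there are at most $CM^{-d}h$ such pairs. They account for at most $Ch/M$ faces. ∎

**Proposition 3.7.** *Let $0<\gamma<\sigma$, $\vartheta=(\sigma-\gamma)/4$ and $h_\gamma=\sup_{M\ge1}M^{-\gamma}H(\psi(M))$. For $\frac12\le a<b\le2$,*
$$\mathcal R(b)-\mathcal R(a)\le Ch_\gamma\,(b-a)^\vartheta.$$

**Proof.** Let $S_j'$ be the union of the unit cubes that belong to $S_j$ but to no $S_i$ with $i>j$. These sets have disjoint interiors. We have $f(S_j')\le\sum_{i\ge j}f(S_i)$ and $|S_j'|\le|S_j\setminus S_{j+1}|$. Lemma 3.6 therefore gives
$$\mathfrak m(S_j')\le Ch_\gamma2^{-2\vartheta j},\qquad|S_j'|\le Ch_\gamma2^{\gamma j}.$$
Choose $j_0\ge1$ with $2^{-j_0}\le b-a\le2^{2-j_0}$, and let $I=(a,b]$. Since $S_j$ is eventually empty,
$$\sum_{j\ge j_0}|S_j'|\ge|S_{j_0}|\ge|D|-Ch_\gamma2^{\gamma j_0}.$$
Apply Proposition 3.5 to $S_j'$ with $\varepsilon=2^{-j}$ and $q=\vartheta$. As $\sum_j\chi_{S_j'}^2\le1$ and $w(I)\le C2^{-j_0}$, we obtain
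$$
\begin{aligned}
N(b)-N(a)&\ge\sum_{j\ge j_0}\|\Pi_D(I)\chi_{S_j'}\|_{HS}^2\\
&\ge|D|\,w(I)-Ch_\gamma\sum_{j\ge j_0}\big(2^{-(1-\gamma)j}+2^{-\vartheta j}\big).
\end{aligned}
$$
The last sum is at most $C2^{-\vartheta j_0}$. ∎

**Proof of Theorem 2.2.** We first show that
$$|\mathcal R(1)|\le C\,\mathcal C(1)+\sup_{1/2\le a\le b\le2}\big(\mathcal R(b)-\mathcal R(a)\big).\tag{3.9}$$
Let $\phi_n$ be orthonormal eigenfunctions of $A_D$, with eigenvalues $\lambda_n$. The inequalities of Jensen and Bessel give Berezin's inequality
$$\sum_n(\Lambda-\lambda_n)_+\le(2\pi)^{-d}\int(\Lambda-\Psi)_+\sum_n|\hat\phi_n|^2\,d\xi\le(2\pi)^{-d}|D|\int(\Lambda-\Psi)_+\,d\xi.$$
Equivalently, $\Xi(\Lambda):=\int_0^\Lambda\mathcal R\ge0$. By (2.3) and Theorem 2.1,
$$\int_0^\infty\Xi(\Lambda)e^{-\Lambda}\,d\Lambda\le C\,\mathcal C(1).$$
So there are $\Lambda_1\in[\frac34,1]$ and $\Lambda_2\in[1,\frac32]$ with $\Xi(\Lambda_i)\le C\,\mathcal C(1)$. Moreover,
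$$\int_{1/2}^{\Lambda_1}\mathcal R\le\Xi(\Lambda_1),\qquad\int_{\Lambda_2}^2\mathcal R\ge-\Xi(\Lambda_2).$$
Hence $\mathcal R\le C\,\mathcal C(1)$ at some point of $[\frac12,1]$, and $\mathcal R\ge-C\,\mathcal C(1)$ at some point of $[1,2]$. This proves (3.9).

We also need a converse. If $0<s\le d$, then (2.3), weak scaling and Theorem 2.1 give
$$r^{s-d}\,\mathcal C(r)\le C\sup_{\rho>0}\rho^s\big|\mathcal R(1/\psi(\rho))\big|\ \int_0^\infty(1+\lambda)^{s/\alpha_1}e^{-\lambda}\,d\lambda.\tag{3.10}$$

(1) Apply Proposition 3.5 to the set of Lemma 3.2 and use (3.2). The supremum in (3.9) is then at most
$$C\big(\varepsilon|D|+\varepsilon^{-q}\,\mathcal C(1)\big).$$
Taking $\varepsilon=\min(1,\mathcal C(1)/|D|)$ and rescaling proves (2.5).

Since $q$ is arbitrary, the limit superior $s_0$ in (2.6) is at most $d-\gamma_D$. Also $s_0\ge0$, because $\mathcal R$ jumps by at least $1$ at each eigenvalue. Suppose that $s_0<s<d-\gamma_D$. Then the supremum in (3.10) is finite; for $\rho$ bounded away from $0$ this follows from (2.5). Thus $\gamma_D\ge d-s$, a contradiction.

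(2) By (3.9), Proposition 3.7 and Lemma 3.1, $|\mathcal R(1)|\le Ch_\gamma$. After rescaling, this bounds the first supremum by a multiple of the second. Theorem 2.1 and (3.3) bound the second by a multiple of the third, since $\gamma<\alpha_1$. Finally, (3.10) with $s=d-\gamma$ bounds the third by a multiple of the first. ∎

**Proof of Theorem 2.3.** Take $\psi(r)=r^\alpha$ and put $s=\delta/\alpha$. The expansion of $N$ implies that of $Z$ by (2.3) and dominated convergence.

Conversely, assume the expansion of $Z$. Theorem 2.1 gives $\mathcal C(r)=O(r^{d-\delta})$. By Theorem 2.2(2) and the rescaled Proposition 3.7, there is a constant $C_D$ such that
$$|\mathcal R(\lambda)|\le C_D\lambda^s,\qquad\mathcal R(\lambda')-\mathcal R(\lambda)\le C_D\lambda^s(\lambda'/\lambda-1)^\vartheta\quad(\lambda\le\lambda'\le2\lambda).\tag{3.11}$$

Karamata's theorem [Fe, XIII.5] states that if $g\ge0$ and $\int_0^\infty g(\lambda)e^{-t\lambda}d\lambda\sim a\,\Gamma(1+s)\,t^{-1-s}$ as $t\to0$, then $\int_0^\Lambda g\sim a\Lambda^{1+s}/(1+s)$ as $\Lambda\to\infty$. Applied to $g(\lambda)=2C_D\lambda^s-\mathcal R(\lambda)$, it yields
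$$\int_0^\Lambda\mathcal R=\frac{c_0}{1+s}\,\Lambda^{1+s}+o(\Lambda^{1+s}).$$
For $0<\varepsilon<1/2$, (3.11) gives
$$\frac1{\varepsilon\lambda}\int_\lambda^{(1+\varepsilon)\lambda}\mathcal R-C_D\varepsilon^\vartheta\lambda^s\ \le\ \mathcal R(\lambda)\ \le\ \frac1{\varepsilon\lambda}\int_{(1-\varepsilon)\lambda}^\lambda\mathcal R+C_D(2\varepsilon)^\vartheta\lambda^s.$$
Divide by $\lambda^s$, let $\lambda\to\infty$, and then let $\varepsilon\to0$. ∎

## 4. Examples

In this section $X$ is the isotropic $\alpha$-stable process, and $r$ and $t$ are small.

**Example 4.1** (Thick complements). Let $V(r)=|\{x\in D:\operatorname{dist}(x,\partial D)\le r\}|$. We always have $\mathcal C(r)\le CV(r)$. If
$$\operatorname{Cap}_{r^\alpha}\big(\overline B(z,r)\setminus D\big)\ge cr^d\qquad(z\in\partial D),\tag{4.1}$$
then also $\mathcal C(r)\ge cV(r/2)$. In that case $d-\gamma_D$ is the upper inner Minkowski dimension of $\partial D$.

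The Koch snowflake satisfies (4.1) even with volume in place of capacity, and $V(r)\asymp r^\gamma$ with $\gamma=2-\log4/\log3$. Theorem 2.1 gives
$$H(t)\asymp t^{\gamma/\alpha},\qquad t\log(1/t),\qquad t$$
for $\alpha>\gamma$, $\alpha=\gamma$ and $\alpha<\gamma$, respectively. The critical case differs from that of the drums in [PX], where the loss is linear.

**Example 4.2** (A perforated cube). This construction is in the spirit of [MV]. Assume $\alpha<d$. Choose an integer $a\ge2$ and a number $b>a$ such that
$$\kappa:=ad-b(d-\alpha)>\max(1,\alpha).$$
Note that $\kappa<a\alpha$. For $n\ge1$, divide the slab $\{2^{-n}<x_d<2^{1-n}\}$ of $(0,1)^d$ into cubes of side $2^{-an}$. Remove from each the concentric closed ball of radius $2^{-bn}/4$, and call the remaining open set $D$. We claim that $\mathcal C(r)\asymp y:=r^{\alpha/\kappa}$.

For the upper bound, points within $2y$ of the boundary of the unit cube contribute $O(y)$. The other points see only generations with $2^{1-n}\ge y$, and generation $n$ has $2^{n(ad-1)}$ holes. A hole of radius $\rho\le r$ contributes at most $Cr^\alpha\rho^{d-\alpha}$. A hole of radius $\rho>r$ contributes at most $Cr\rho^{d-1}\le Cy\rho^{d-\alpha/\kappa}$. By subadditivity, the total is at most
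$$Cr^\alpha\sum_{2^{1-n}\ge y}2^{n(\kappa-1)}+Cy\sum_{n\ge1}2^{n(\kappa-1)(1-b\alpha/\kappa)}\le Cy.$$

For the lower bound, choose $n$ with $2^{-n}\asymp y$, so that $2^{-an}\ll r\ll y$. For $x$ in that slab, $\overline B(x,r)$ contains $m\asymp(2^{an}r)^d$ holes of generation $n$. The uniform probability measure on these holes has Riesz energy at most
$$C\big(m^{-1}2^{bn(d-\alpha)}+r^{\alpha-d}\big)\le Cr^{\alpha-d}.$$
Their capacity is therefore at least $cr^{d-\alpha}$, which proves the claim.

Thus $H(t)\asymp t^{1/\kappa}$, and $\mathcal R(\lambda)$ is $O(\lambda^{d/\alpha-1/\kappa})$ and of no smaller order. The dimension detected by the spectrum is $d-\alpha/\kappa$. It depends on $\alpha$, exceeds the Hausdorff dimension $d-1$ of $\partial D$, and is less than the Minkowski dimension, which is at least $d-1/a$.

**Example 4.3** (A two-term law for the fractional Laplacian). Let $\alpha<2$. Let $F$ be a compact set that is the disjoint union of finitely many similar copies $F_i$ of itself, with ratios $r_i$. Assume that the numbers $\log r_i$ generate a dense subgroup of $\mathbb R$, and that $\sum r_i^\delta=1$ with $d-\min(1,\alpha)<\delta<d$. Let $D=B\setminus F$, where $B\supset F$ is an open ball.

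Put $k_F(t,x)=1-p_t^{\mathbb R^d\setminus F}(x,x)/p_t(0)$ and $v(t)=\int k_F(t,x)\,dx$. The function $k_F$ is a hitting probability for the bridge, so it is monotone and subadditive in $F$. By (2.1) and (2.2), it is at most $Ct^{1+d/\alpha}\operatorname{dist}(x,F)^{-d-\alpha}$. Separation of the $F_i$, scaling, and Theorem 2.1 for the ball now give
$$v(t)=\sum_ir_i^d\,v(r_i^{-\alpha}t)+O(t),\qquad\Theta(t)=v(t)+O(t+t^{1/\alpha}).$$
With $\beta=(d-\delta)/\alpha$, the continuous function $g(s)=e^{\beta s}v(e^{-s})$ satisfies
$$g(s)=\sum_ir_i^\delta\,g(s+\alpha\log r_i)+O(e^{-(1-\beta)s}).$$
A nonlattice renewal equation with continuous, exponentially decaying error has a convergent solution [Fe, XI.1]. So $t^{-\beta}\Theta(t)$ converges.

The limit is positive by Example 4.1, since a $\delta$-regular set with $\delta>d-\alpha$ satisfies (4.1) by Frostman's energy bound. Theorem 2.3 now gives
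$$N(\lambda)=|D|\,w(\lambda)-c_0\lambda^{\delta/\alpha}+o(\lambda^{\delta/\alpha}),\qquad c_0>0.$$

## 5. Appendix

We assume (B) and $\psi(1)=1$, and use the following standard facts.

- For $0<q\le1$, $\|\cdot\|_{\mathfrak S_q}^q$ is subadditive [Mc].
- The Schatten quasi-norms satisfy Hölder's inequality [Mc].
- If $\|T_1u\|\le\|T_2u\|$ for all $u$, then $\|T_1\|_{\mathfrak S_q}\le\|T_2\|_{\mathfrak S_q}$.
- For $p\ge2$, $\|g_1(x)g_2(-i\nabla)\|_{\mathfrak S_p}\le C\|g_1\|_{L^p}\|g_2\|_{L^p}$ [Si, Theorem 4.1].

### 5.1. Local compactness of spectral projections

Fix a radially decreasing $\zeta\in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,\frac12)$. Let $\mathcal E^0$ be the form with kernel $J_0=\zeta J$. For $i\ge1$, let $L_i$ be convolution with
$$J_i=\big(\zeta(2^{-i}\,\cdot)-\zeta(2^{1-i}\,\cdot)\big)J.$$
With $L=\sum_{i\ge1}L_i$ and $\nu=\int(1-\zeta)J\le C$, we have
$$\mathcal E(u,v)=\mathcal E^0(u,v)+\nu\langle u,v\rangle-\langle Lu,v\rangle.$$
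For Brownian motion, take $\mathcal E^0=\mathcal E$, $L_i=0$ and $\nu=0$.

Let $Q$ be a cube of side $2^i$. After dilation by $2^{-i}$, condition (B) shows that $\psi(2^i)\mathbf 1_QL_i$ maps $L^2$ into every Sobolev space $H^n$ of the unit cube, with norm at most $C_n$. The $k$-th singular value of the embedding $H^n\to L^2$ on a cube is $O(k^{-n/d})$. Hence, for every $q>0$,
$$\|\mathbf 1_QL_i\|_{\mathfrak S_q}\le C2^{-i\alpha_1}.\tag{5.1}$$
Summing over $i$ shows that $\mathbf 1_BL\in\mathfrak S_q$ for every ball $B$, with a bound independent of its centre.

**Lemma 5.1.** *Let $\Omega$ be any open set and $P=\mathbf 1_{[0,2]}(A_\Omega)$. For real $\theta\in C_c^\infty(\mathbb R^d)$ and $q>0$, the operator $\theta P:L^2\to\mathcal F$ belongs to $\mathfrak S_q$. Its quasi-norm is bounded uniformly over $\Omega$ and over translates of $\theta$.*

**Proof.** For real $u\in\operatorname{Ran}P$,
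$$\mathcal E^0(\theta u)=\mathcal E^0(u,\theta^2u)+\tfrac12\iint(\theta(x)-\theta(y))^2u(x)u(y)\,J_0(x-y)\,dx\,dy.$$
For Brownian motion the last term is $\int|\nabla\theta|^2u^2$. Since $\theta^2u\in\mathcal F_\Omega$,
$$\mathcal E^0(u,\theta^2u)=\langle A_\Omega u-\nu u+Lu,\ \theta^2u\rangle.$$
Let $B$ be a ball containing the unit neighbourhood of $\operatorname{supp}\theta$. Then
$$\|\theta u\|_{\mathcal F}^2\le C\big(\|\mathbf 1_Bu\|^2+\|\mathbf 1_BA_\Omega u\|^2+\|\mathbf 1_BLu\|^2\big),$$
and this extends to complex $u$. The operator $A_\Omega$ preserves $\operatorname{Ran}P$ and has norm at most $2$ there. Therefore
$$\|\theta P\|_{\mathfrak S_q(L^2,\mathcal F)}\le C\big(\|\mathbf 1_BP\|_{\mathfrak S_q}+1\big),\qquad0<q\le\infty.\tag{5.2}$$

Let $p=2+2d/\alpha_1$. By (2.1), $(1+\Psi)^{-1/2}\in L^p$. So for every ball $B'$, the map $\mathbf 1_{B'}:\mathcal F\to L^2$ belongs to $\mathfrak S_p$. Choose $\theta=1$ on $B'$. Hölder's inequality and (5.2) give
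$$\|\mathbf 1_{B'}P\|_{\mathfrak S_{q'}}\le C\big(\|\mathbf 1_BP\|_{\mathfrak S_q}+1\big),\qquad\frac1{q'}=\frac1q+\frac1p.$$
Starting from $q=\infty$, finitely many iterations reach any positive exponent. A last application of (5.2) proves the lemma. ∎

### 5.2. Commutators with cutoffs

**Lemma 5.2.** *Let $S$ be a lattice set, let $W$ be given by (3.6) with $\chi=\chi_S$, and let $P$ be as in Lemma 5.1. For $0<q\le1$,*
$$\|WP\|_{\mathfrak S_q(L^2,\mathcal F^*)}^q\le Cf(S).$$

**Proof.** Write
$$W=W_0+\sum_{i\ge1}(\chi L_i-L_i\chi),$$
where $W_0$ is defined by (3.6) with $\mathcal E^0$ in place of $\mathcal E$.

Multiplication by $\chi$ has norm at most $C$ on $\mathcal F$, so the same is true of $W_0:\mathcal F\to\mathcal F^*$. Also, $W_0u=0$ if $u$ is supported at distance greater than $1$ from $\operatorname{supp}\nabla\chi$. Take a smooth partition of unity $\theta_n=\theta(\cdot-n)$, $n\in\mathbb Z^d$, with $\theta$ compactly supported. Then $W_0P=\sum_nW_0\theta_nP$ has at most $Cf(S)$ nonzero terms. Lemma 5.1 gives $\|W_0P\|_{\mathfrak S_q}^q\le Cf(S)$.

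For $i\ge1$, the kernel of $\chi L_i-L_i\chi$ is $(\chi(x)-\chi(y))J_i(x-y)$. It vanishes unless $x$ is within distance $2^i$ of $\operatorname{supp}\nabla\chi$. That region is covered by $Cf(S)$ disjoint cubes $Q$ of side $2^i$, and
$$\mathbf 1_Q(\chi L_i-L_i\chi)=\chi\,(\mathbf 1_QL_i)-(\mathbf 1_QL_i)\,\chi.$$
By (5.1), $\|\chi L_i-L_i\chi\|_{\mathfrak S_q}^q\le Cf(S)\,2^{-i\alpha_1q}$. Summing over $i$ completes the proof. ∎
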